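\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Sbar}{\overline\Sigma}
\newcommand{\Shat}{\widehat\Sigma}
\newcommand{\bodd}{b_{\mathrm{odd}}}
\newcommand{\dd}{\,d}
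\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[Morse index and arbitrary boundary ends]{Morse index and arbitrary boundary ends of free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound from below the index $I$ of a complete two-sided free boundary minimal surface in a mean-convex domain of $\R^3$, counting every end and assuming nothing about its asymptotics. If the conformal compactification has genus $g$ and $b$ boundary circles, and there are $s$ boundary ends and interior ends of multiplicities $d_i$, then $3I\ge2g+b-3+2\sum(d_i+1)+s$. This settles the unrestricted boundary-end problem left open by Batista and Martins. A second estimate raises the factor $1/3$ in front of the ends to $1/2$. For $b\le2$ it gives $s\le2I+2$, and we construct minimal disks in a slab with equality for every $I$. Both estimates follow from bounds that also detect the opening angles of the ends and the total mean curvature of the support, and that improve the known results for compact boundary. The proof uses spinorial test functions, a Riemann--Roch count with spectral boundary conditions, and a truncation of the ends by a positive Jacobi function.
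\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A minimal surface with many handles or many ends is expected to be unstable in many directions. The usual way to prove this is to produce test functions for the second variation from holomorphic objects, which can be counted by Riemann--Roch. On a noncompact surface, the ends enter the count through the poles that these objects may have. The strength of the resulting estimate thus depends on which poles are admissible and on how many sections are spent on each negative direction.

For complete surfaces without boundary in $\R^3$, finite index implies finite conformal type by Fischer-Colbrie \cite{FC85}. Ros \cite{Ros06} bounded the genus using the three Euclidean components of harmonic one-forms, and Chodosh and Maximo \cite{CM16,CM23} added the ends and their multiplicities. For compact free boundary surfaces of genus $g$ with $b$ boundary circles, the same method gives the lower bound $(2g+b-1)/3$ of Sargent \cite{Sar17} and Ambrozio, Carlotto, and Sharp \cite{ACS18}. Hong and Saturnino \cite{HS23} constructed the conformal compactification of noncompact free boundary surfaces of finite index. Cavalcante, Mendes, and dos Santos \cite{CMS26} and Mendes \cite{Men26} studied the case of compact boundary. For surfaces in a half-space, see Chen \cite{Chen21} and Lu \cite{Lu26}.

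The closest work to ours is that of Batista and Martins \cite{BM26}, who allow the boundary to be noncompact. Their estimate counts all interior ends, but it counts a boundary end only when the metric satisfies a growth or capacity condition there. They leave open whether mean-convexity alone suffices, and they do not address optimality. We remove the condition and find the optimal weight of a boundary end.

Throughout the paper, $\Omega\subset\R^3$ is a smooth domain and $F:\Sigma\to\overline\Omega$ is a connected two-sided minimal immersion with $\partial\Sigma\ne\varnothing$. We assume that $F$ meets $\partial\Omega$ orthogonally, that $F(\Sigma)\cap\partial\Omega=F(\partial\Sigma)$, and that
\begin{equation}\label{eq:hyp}
\text{the induced metric $\gamma$ is complete},\qquad
\Hs:=H_{\partial\Omega}\circ F\ge0\ \text{ on }\partial\Sigma,\qquad
I:=\Ind_s(\Sigma)<\infty .
\end{equation}
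Here $H_{\partial\Omega}=2$ for the unit ball, and $\Ind_s$ is the index without volume constraint. Both $\Sigma$ and $\partial\Sigma$ may be compact or noncompact.

By \cite{HS23}, $\Sigma$ is conformally a compact bordered surface $\Sbar$ with $r$ interior points and $s$ boundary points removed. Let $g$ be the genus of $\Sbar$ and let $\Gamma_1,\ldots,\Gamma_b$ be its boundary circles. Let $\bodd$ be the number of circles that contain an odd number of punctures. If $d_1,\ldots,d_r$ are the multiplicities of the interior ends, set
\[
D=\sum_{i=1}^r(d_i+1).
\]

\begin{theoremA}
Assume \eqref{eq:hyp}. Then
\begin{align}
3I&\ge2g+2b-2+2D+s-\max\{2,\bodd\},\label{eq:A1}\\
2I&\ge2D+s-\max\{2,\bodd\}.\label{eq:A2}
\end{align}
In particular, $3I\ge2g+b-3+2D+s$ always holds, and $s+2D\le2I+2$ whenever $\bodd\le2$.
\end{theoremA}

Theorem~A is the topological part of a finer statement. Parametrize the $j$th boundary end conformally by the half-strip $[0,\infty)\times[0,\pi]$ and write $\gamma=e^{2\lambda}(dt^2+d\vartheta^2)$. We define its \emph{opening angle} by
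\begin{equation}\label{eq:angle}
\theta_j=\lim_{t\to\infty}\frac1t\int_0^\pi\lambda(t,\vartheta)\dd\vartheta .
\end{equation}
For a planar sector this is the usual angle, and for a flat strip it is zero. To each boundary circle we attach the number
\begin{equation}\label{eq:Theta}
\Theta_a=\frac1{2\pi}\Bigl(\int_{\Gamma_a\cap\Sigma}\Hs\dd s+\sum_{j\text{ on }\Gamma_a}(\pi+\theta_j)\Bigr),
\end{equation}
and we put
\[
m=\sum_{a=1}^b\lfloor\Theta_a\rfloor-\varepsilon,\qquad
\varepsilon=\begin{cases}1,&\text{if every $\Theta_a$ is an integer},\\0,&\text{otherwise}.\end{cases}
\]

\begin{theoremB}
Assume \eqref{eq:hyp}. Then each limit \eqref{eq:angle} exists in $[0,\infty)$, and
\begin{equation}\label{eq:B}
I\ge\frac23\,(g+b-1+D+m),\qquad I\ge D+m.
\end{equation}
If $\Sigma$ is totally geodesic, then $I\ge g+b-1+D+m$.
\end{theoremB}

The first inequality in \eqref{eq:B} implies Theorems~A, B, and~C of \cite{BM26}; see Remark~\ref{rem:BM}. It also gives new information when $\partial\Sigma$ is compact. If $\Hs\not\equiv0$, then $m\ge0$, so that
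\[
3I\ge2g+2b-2+2D.
\]
This doubles the coefficient of $b$ in \cite{ACS18,Sar17} and in \cite[Theorem~1.1]{CMS26}. If $\Hs\equiv0$, we still obtain $3I\ge2g+2b-4+2D$. Thus the ends can be counted in this case too, which answers the question in \cite[Section~1.4]{CMS26}. For planar domains, the last assertion of Theorem~B replaces the bound $(b-2)/2$ of \cite{Men26} by $b-2+D$.

The inequalities \eqref{eq:A2} and $I\ge D+m$ are attained for every value of the index.

\begin{theoremC}
For every integer $n\ge0$ there are immersions satisfying \eqref{eq:hyp}, with $g=r=0$, $b=1$, and $I=m=n$, of each of the following types:
\begin{enumerate}
\item $\Omega$ is a slab, and there are $2n+2$ boundary ends, all of angle $0$;
\item $\Omega$ is a half-space, and there are $n+1$ boundary ends, all of angle $\pi$.
\end{enumerate}
Hence the largest number of boundary ends of a surface of index $I$ with $\bodd\le2$ is exactly $2I+2$.
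\end{theoremC}

The proof has three ingredients. First, we replace the tangential boundary condition for harmonic forms by a spectral condition of Atiyah--Patodi--Singer type \cite{APS75}. Fournais, Frank, Goffeng, Kachmar, and Sundqvist \cite{FFGKS} used this idea to count negative eigenvalues of Pauli operators with Robin conditions. In the flat case it yields a version, for weights that may change sign, of the Steklov bounds of Hersch, Payne, and Schiffer \cite{HPS} and Karpukhin \cite{Kar17}.

Second, we build a single scalar test function from a pair of meromorphic spinors. No sum over three coordinates is needed, and so the factor $1/3$ disappears. The spinors are sections of the line bundle that underlies the spinor representation \cite{KS96}, and the count parallels the generic index $2d-1$ of a rational map of degree $d$ \cite{EK93,MR91}. Stryker \cite{Str26} recently applied spinors to stable minimal surfaces.

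Third, we do not cut off forms with poles at the boundary ends. We truncate these ends and use a positive Jacobi function $u$ to define a Robin coefficient on the new boundary. The conformal metric $u^2\gamma$, familiar from \cite{FC85,HS23}, shows that each cut carries total curvature at least $\pi+\theta_j$.

\textbf{Plan of the paper}. Section~\ref{sec:setting} recalls the index form and the compactification. Sections~\ref{sec:count} and~\ref{sec:identities} prove the estimates on compact subdomains with an arbitrary Robin coefficient. Section~\ref{sec:ends} analyzes the boundary ends, and Section~\ref{sec:index} proves Theorems~A and~B. Section~\ref{sec:examples} proves Theorem~C and states what remains open.

\section{The index form and the conformal compactification}\label{sec:setting}
Let $N$ be the unit normal of $\Sigma$, $A$ its second fundamental form, and $\eta$ the outward conormal. Let $k$ be the geodesic curvature of the boundary, positive for a flat disk. The normal curvature of $\partial\Omega$ in the direction $N$ is $q=\Hs-k$. The number $I$ is the maximal dimension of a subspace of $C_c^\infty(\Sigma)$ on which
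\[
Q(f)=\int_\Sigma\bigl(|\nabla f|^2-|A|^2f^2\bigr)\dd A-\int_{\partial\Sigma}qf^2\dd s
\]
is negative definite. Test functions are unconstrained on $\partial\Sigma$. We write $J=\Delta+|A|^2$ and $B=\partial_\eta-q$. The Gaussian curvature is $K=-|A|^2/2$.

\begin{proposition}[Hong--Saturnino, Osserman]\label{prop:structure}
Under \eqref{eq:hyp}, $\Sigma$ is conformally a compact bordered Riemann surface with finitely many interior and boundary points removed, and
$\int_\Sigma|A|^2\dd A+\int_{\partial\Sigma}\Hs\dd s<\infty$.
The Weierstrass data extend meromorphically to each interior puncture $p_i$. In a conformal coordinate centered at $p_i$, the metric $\gamma$ is comparable to $|z|^{-2(d_i+1)}|dz|^2$.
\end{proposition}

The first sentence is \cite[Theorem~1.4]{HS23}, and is trivial if $\Sigma$ is compact. The rest is the classical description of a complete end of finite total curvature; see \cite[\S9]{Oss} and \cite[Section~2]{CM23}.

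Let $\Shat=\Sigma\cup\{p_1,\ldots,p_r\}$. The Dirichlet integral is conformally invariant, and $|A|^2dA=|dN|^2dA$ extends smoothly to $\Shat$. Hence $Q$ is defined on compactly supported $H^1$ functions on $\Shat$. Its index there is still $I$, because logarithmic cutoffs show that smooth functions vanishing near the $p_i$ are dense in $H^1$. When a metric on $\Shat$ is needed, we change $\gamma$ conformally in small disks around the $p_i$ so that it becomes smooth, and we read $J$ as $\Delta+|dN|^2$.

We extend real quadratic forms to complex functions as Hermitian forms. The complex index of the extension equals the real index of the original form.

\section{A Riemann--Roch count with spectral boundary conditions}\label{sec:count}
Let $S$ be a compact connected Riemann surface of genus $g$ with positively oriented boundary circles $\partial_1S,\ldots,\partial_bS$. For an effective divisor $P$ in the interior, let $\mathcal O(P)$ denote the meromorphic functions on $S$ that are smooth up to the boundary and have poles bounded by $P$.

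\begin{lemma}\label{lem:count}
Let $U$ be a smooth complex $n\times n$ matrix function on $\partial S$ with $\det U>0$. Let $\mathsf A$ be a smooth one-form on $\partial S$ with values in Hermitian $n\times n$ matrices, and put $\Phi_a=\frac1{2\pi}\int_{\partial_aS}\tr\mathsf A$. Then the Hermitian form
\[
\mathfrak b(\sigma)=\int_{\partial S}\bigl(\Ima(y^*dy)-y^*\mathsf Ay\bigr),\qquad y=U\sigma,
\]
is negative definite on a subspace of $\mathcal O(P)^n$ of complex dimension at least
\[
n(\deg P+1-g-b)+\sum_{a=1}^b\lceil\Phi_a\rceil .
\]
\end{lemma}
\begin{proof}
\emph{The form on one circle.}
Identify a collar of $\partial_aS$, disjoint from $P$, conformally with $\{r_0<|\zeta|\le1\}$, and write $\zeta=e^{i\varphi}$ on $\partial_aS$. Let $Y(\varphi)$, $\varphi\in\R$, be a unitary solution of $dY=i\mathsf AY$. After multiplying $Y$ on the right by a constant unitary matrix, we have
\[
Y(\varphi+2\pi)=Y(\varphi)e^{2\pi i\Lambda},\qquad
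\Lambda=\diag(\alpha_1,\ldots,\alpha_n),\quad0<\alpha_j\le1.
\]
Then $W=Ye^{-i\varphi\Lambda}$ is periodic and unitary. The winding number of $\det W$ is $\nu_a=\Phi_a-\sum_j\alpha_j$. Since it is an integer,
\begin{equation}\label{eq:winding}
\nu_a\ge\lceil\Phi_a\rceil-n.
\end{equation}
If $y=Wx$, then $-i\,dy-\mathsf Ay=W(-i\,dx-\Lambda x\dd\varphi)$. In terms of Fourier coefficients, the contribution of $\partial_aS$ to $\mathfrak b$ is therefore
\[
\mathfrak d(x)=2\pi\sum_{j=1}^n\sum_{l\in\Z}(l-\alpha_j)|\hat x_j(l)|^2.
\]
This form is bounded on $H^{1/2}$. On the subspace $H_-$ of functions with no positive Fourier modes, it satisfies $\mathfrak d(x)\le-\delta\|x\|^2_{H^{1/2}}$ for some $\delta>0$.

Choose a matrix $M_a(\zeta)$ of Laurent polynomials that is $C^1$-close to $U^{-1}W$ on the circle. Multiplication by $W^{-1}UM_a$ is close to the identity on $L^2$ and on $H^1$, hence on $H^{1/2}$. For a sufficiently good approximation, the contribution of $\partial_aS$ to $\mathfrak b(\sigma)$ is thus negative whenever $\sigma=M_ax$ with $0\ne x\in H_-$. Moreover, $M_a$ is invertible near the circle, and $\det M_a$ has winding number $\nu_a$ because $\det U>0$.

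\emph{Capping the boundary.}
Attach the disk $\{|\zeta|\ge1\}\cup\{\infty\}$ to each circle. This gives a closed Riemann surface of genus $g$. Glue the bundle with sections $\mathcal O(P)^n$ over $S$ to the trivial bundle over each disk by the rule $\sigma=M_ax$. The resulting holomorphic vector bundle has rank $n$ and degree $n\deg P+\sum_a\nu_a$. By Riemann--Roch, its space of holomorphic sections has dimension at least
\[
n\deg P+\sum_a\nu_a+n(1-g).
\]
A nonzero section is given on each disk by a nonzero holomorphic function $x$, whose boundary values lie in $H_-$. Hence $\mathfrak b$ is negative on its restriction to $S$. Now use \eqref{eq:winding}.
\end{proof}

\section{Two boundary identities for the Jacobi quadratic form}\label{sec:identities}
In this section $S\subset\Shat$ is a smooth compact domain that is diffeomorphic to $\Sbar$ and contains every $p_i$ in its interior. We also write $k$ for the geodesic curvature of $\partial S$ in $\gamma$. Given any smooth real function $\kappa$ on $\partial S$, set
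\[
Q_{S,\kappa}(f)=\int_S\bigl(|\nabla f|^2-|A|^2|f|^2\bigr)\dd A-\int_{\partial S}\kappa|f|^2\dd s,
\qquad
\Theta_a(S,\kappa)=\frac1{2\pi}\int_{\partial_aS}(k+\kappa)\dd s.
\]

\begin{proposition}\label{prop:compact}
Let $M=\sum_a\lceil\Theta_a(S,\kappa)\rceil$. Then
\[
3\Ind Q_{S,\kappa}\ge2(M+D+g-1),\qquad \Ind Q_{S,\kappa}\ge M+D-b.
\]
If $\Sigma$ is totally geodesic, then $\Ind Q_{S,\kappa}\ge M+D+g-1$.
\end{proposition}

\subsection{Weierstrass data}
The set $N(\partial S)$ has measure zero, so after a rotation it misses the north pole. Write
\begin{equation}\label{eq:weier}
dF=\Rea\bigl((1-G^2,\,i(1+G^2),\,2G)\,\omega\bigr),\qquad
N=\rho^{-1}(2\Rea G,\,2\Ima G,\,|G|^2-1),
\end{equation}
where $\rho=1+|G|^2$. Then $\gamma=\rho^2|\omega|^2$. The polar divisor $P$ of $G$ in $S$ lies in the interior, and by Proposition~\ref{prop:structure} the divisor of $\omega$ in $S$ is $2P-\sum(d_i+1)p_i$. In a local coordinate $z=x+iy$, put
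\[
\tau=\rho^{-1}\Ima(\overline G\dd G),\qquad c=\rho^{-1}G_z .
\]
Away from $P$ we have $d\tau=2|c|^2dx\,dy$ and $|A|^2dA=8|c|^2dx\,dy$.

\begin{lemma}\label{lem:degree}
If $\Phi_a=\frac1{2\pi}\int_{\partial_aS}(\kappa\dd s+2\tau)$, then
\[
2\deg P+\sum_a\lceil\Phi_a\rceil=M+D+2g+b-2.
\]
\end{lemma}
\begin{proof}
Let $T$ be the positive unit tangent of $\partial S$. Comparing $\gamma$ with the flat metric $|\omega|^2$ gives
\[
k\dd s=d\arg\omega(T)+2\Ima\partial\log\rho=d\arg\omega(T)+2\tau.
\]
Thus $\Theta_a(S,\kappa)-\Phi_a$ is the winding number of $\omega(T)$ along $\partial_aS$, an integer. By Gauss--Bonnet for the flat cone metric $|\omega|^2$, the sum of these integers is $\chi(S)$ plus the degree of the divisor of $\omega$. This equals $2-2g-b+2\deg P-D$.
\end{proof}

For $\xi\in\mathcal O(2P)$, set $h=\xi/\rho$. Away from $P$, differentiation gives
\begin{equation}\label{eq:psi}
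dh-2ih\tau=\psi\dd z,\qquad \psi=\rho\,(\xi/\rho^2)_z .
\end{equation}
Consider the real one-form
\[
\mathsf j=\Ima(\bar h\dd h)-2|h|^2\tau=\Ima(\bar h\psi\dd z)=\Ima\partial|h|^2.
\]
Near $P$ we have $|h|^2=|\xi/G^2|^2(1+|1/G|^2)^{-2}$, so $\mathsf j$ is smooth on all of $S$. From \eqref{eq:psi},
\begin{equation}\label{eq:dj}
d\mathsf j=\Ima\bigl(\overline{\psi\dd z}\wedge\psi\dd z\bigr)-2|h|^2d\tau
=\bigl(2|\psi|^2-4|c|^2|h|^2\bigr)dx\,dy.
\end{equation}

\subsection{Vector-valued test functions}
The first identity is the usual one for harmonic vector fields, written without imposing a boundary condition. Put
\[
\mathbf e=\frac1{\sqrt2\,\rho}\bigl(1-\overline G^2,\,-i(1+\overline G^2),\,2\overline G\bigr),\qquad
X=(X_1,X_2,X_3)=\sqrt2\,\Rea(h\mathbf e).
\]

\begin{lemma}\label{lem:vector}
The map $X$ is smooth on $S$, and
\[
\sum_{l=1}^3Q_{S,\kappa}(X_l)=\int_{\partial S}\Bigl(\Ima(\bar h\dd h)-|h|^2(\kappa\dd s+2\tau)\Bigr).
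\]
\end{lemma}
\begin{proof}
Near $P$, the vector $h\mathbf e$ is $\xi/G^2$ times a smooth function of $1/G$. This proves smoothness. The vector $\mathbf e$ has unit length, is isotropic, and is orthogonal to $N$. In particular, $|X|=|h|$. Direct differentiation gives
$d\mathbf e=-2i\tau\,\mathbf e-\sqrt2\,\bar c\,N\dd\bar z$. With \eqref{eq:psi}, this yields
\[
d(h\mathbf e)=\psi\,\mathbf e\dd z-\sqrt2\,\bar ch\,N\dd\bar z,
\qquad
X_z=\tfrac1{\sqrt2}\,\psi\,\mathbf e-c\bar hN.
\]
Therefore $4|X_z|^2-8|c|^2|X|^2=2|\psi|^2-4|c|^2|h|^2$. The identity follows from \eqref{eq:dj} and Stokes' theorem.
\end{proof}

\subsection{Spinorial test functions}
For $\sigma=(\sigma_1,\sigma_2)\in\mathcal O(P)^2$, define
\begin{equation}\label{eq:U}
\begin{pmatrix}f\\h\end{pmatrix}=U\sigma,\qquad
U=\frac1\rho\begin{pmatrix}1&\overline G\\-G&1\end{pmatrix}.
\end{equation}
Here $\det U=1/\rho>0$. Also $h=\xi/\rho$ with $\xi=\sigma_2-G\sigma_1\in\mathcal O(2P)$, so \eqref{eq:psi} and \eqref{eq:dj} apply.

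\begin{lemma}\label{lem:spinor}
The function $f$ is smooth on $S$, and
\begin{align*}
Q_{S,\kappa}(f)={}&-2\int_S|\psi+2cf|^2dx\,dy\\
&+\int_{\partial S}\Bigl(\Ima(\bar f\dd f+\bar h\dd h)-\kappa|f|^2ds-2|h|^2\tau-\frac4\rho\Ima(\bar fh\dd\overline G)\Bigr).
\end{align*}
\end{lemma}
\begin{proof}
Near $P$ we have $f=\bigl((\sigma_1/G)\overline{(1/G)}+\sigma_2/G\bigr)/(1+|1/G|^2)$, which is smooth. Away from $P$,
\[
f_{\bar z}=\overline{G_z}\,\xi/\rho^2=\bar ch,\qquad f_{z\bar z}=\bar c\psi .
\]
Consequently, the smooth one-forms $\Ima(\bar f\dd f)$ and $\Ima(\bar f\,\bar\partial f)=\rho^{-1}\Ima(\bar fh\dd\overline G)$ satisfy
\begin{align}
d\Ima(\bar f\dd f)&=2\bigl(|f_z|^2-|f_{\bar z}|^2\bigr)dx\,dy,\label{eq:stokes1}\\
d\Ima(\bar f\,\bar\partial f)&=-2\bigl(|c|^2|h|^2+\Rea(\overline{cf}\,\psi)\bigr)dx\,dy.\label{eq:stokes2}
\end{align}
The interior integrand of $Q_{S,\kappa}(f)$ is $2|f_z|^2+2|f_{\bar z}|^2-8|c|^2|f|^2$. Subtracting \eqref{eq:stokes1} leaves
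\begin{align*}
4|c|^2|h|^2-8|c|^2|f|^2={}&-2|\psi+2cf|^2+\bigl(2|\psi|^2-4|c|^2|h|^2\bigr)\\
&+8\bigl(|c|^2|h|^2+\Rea(\overline{cf}\,\psi)\bigr).
\end{align*}
By \eqref{eq:dj} and \eqref{eq:stokes2}, the last two terms are the coefficient of $d\bigl(\mathsf j-4\Ima(\bar f\,\bar\partial f)\bigr)$. Stokes' theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Apply Lemma~\ref{lem:count} with $n=1$, the divisor $2P$, $U=1/\rho$, and $\mathsf A=\kappa\dd s+2\tau$. By Lemmas~\ref{lem:degree} and~\ref{lem:vector}, the form $\sum_lQ_{S,\kappa}(X_l)$ is negative definite on a space $V\subset\mathcal O(2P)$ with
\[
\dim_\C V\ge2\deg P+1-g-b+\sum_a\lceil\Phi_a\rceil=M+D+g-1.
\]
The map $\xi\mapsto X$ is real linear. If $\dim_\R V>3\Ind Q_{S,\kappa}$, then for some nonzero $\xi\in V$ all three $X_l$ would be orthogonal to the negative eigenfunctions of $Q_{S,\kappa}$. The sum would then be nonnegative, a contradiction. This proves the first inequality.

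If $\Sigma$ is totally geodesic, then $G$ is constant, $\tau=0$, and $h$ is holomorphic. Formula \eqref{eq:stokes1}, which holds for any smooth function, gives $Q_{S,\kappa}(h)=\mathfrak b(\xi)$. Thus $\Ind Q_{S,\kappa}\ge\dim_\C V$ in this case.

The boundary integral in Lemma~\ref{lem:spinor} is a form $\mathfrak b(\sigma)$ as in Lemma~\ref{lem:count}, with $n=2$ and $U$ given by \eqref{eq:U}. Its last term is off-diagonal, so once more $\tr\mathsf A=\kappa\dd s+2\tau$. Hence $\mathfrak b$ is negative definite on a space of complex dimension at least
\[
2(\deg P+1-g-b)+\sum_a\lceil\Phi_a\rceil=M+D-b.
\]
For nonzero $\sigma$ in that space, $Q_{S,\kappa}(f)\le\mathfrak b(\sigma)<0$. In particular, the complex linear map $\sigma\mapsto f$ is injective there, and the second inequality follows.
\end{proof}

\section{Boundary ends and their opening angles}\label{sec:ends}
Fix a boundary end $E=[0,\infty)\times[0,\pi]$ with $\gamma=e^{2\lambda}(dt^2+d\vartheta^2)$. Its \emph{sides} are the rays $\vartheta=0$ and $\vartheta=\pi$. We may discard a compact part of $E$ and translate $t$, since this does not affect \eqref{eq:angle}.

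\subsection{A Jacobi function of minimal growth}

\begin{lemma}\label{lem:ground}
After a compact part of $E$ is discarded, there is a smooth function $u>0$ with $Ju=0$ in $E$ and $Bu=0$ on the sides, with the following property. There are compactly supported $H^1$ functions $0\le\chi_\ell\le1$, equal to one near $\{t=0\}$, such that $\chi_\ell\to1$ pointwise and $\int_Eu^2|\nabla\chi_\ell|^2dA\to0$.
\end{lemma}
\begin{proof}
Since $I<\infty$, the surface is stable outside a compact set. There is therefore a positive solution $u_0$ of $Ju_0=0$, $Bu_0=0$ on the far part of $E$; see \cite{FC85} and \cite[Section~4]{HS23}. Indeed, $Q$ is positive definite on each rectangle $\{0\le t\le\ell\}$ with Dirichlet conditions at $t=0,\ell$. The solutions with values $1$ at $t=0$ and $0$ at $t=\ell$ are positive. After normalization at one point, they subconverge by Harnack's inequality. Translating $t$, we may assume that $u_0$ is smooth and positive on $E$.

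Let $v_\ell$ minimize $\mathcal D(v)=\int_Eu_0^2|\nabla v|^2dA$ subject to $v=1$ at $t=0$ and $v=0$ for $t\ge\ell$. By the maximum principle, $0\le v_\ell\le1$ and the sequence increases to a limit $v_\infty$. For $\ell<\ell'$, minimality of $v_{\ell'}$ gives $\mathcal D(v_\ell-v_{\ell'})=\mathcal D(v_\ell)-\mathcal D(v_{\ell'})$. Hence $\mathcal D(v_\infty)<\infty$ and $\mathcal D(v_\ell-v_\infty)\to0$.

For $t>0$, the function $v_\infty$ solves $\diver(u_0^2\nabla v_\infty)=0$ with Neumann conditions on the sides. It is positive there by the strong maximum principle and Hopf's lemma. Thus $u=u_0v_\infty$ solves $Ju=0$ and $Bu=0$. The functions $\chi_\ell=v_\ell/v_\infty$ satisfy
\[
u\nabla\chi_\ell=u_0\nabla(v_\ell-v_\infty)+(1-\chi_\ell)u_0\nabla v_\infty,
\]
which tends to zero in $L^2$ by dominated convergence. In particular, $\chi_\ell\to1$ in $H^1(\{1\le t\le2\})$. Interpolate between $1$ and $\chi_\ell$ on that rectangle with a fixed cutoff, and discard $\{t<1\}$.
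\end{proof}

\subsection{The curvature of a cut}
Put $w=\log u$ and $\mu=\lambda+w$, so that $u^2\gamma=e^{2\mu}(dt^2+d\vartheta^2)$. Let $\nabla_0$, $\Delta_0$, and the outward derivative $\partial_n$ refer to the flat metric. We have
\[
\Delta_0\lambda=\tfrac12|A|^2e^{2\lambda},\qquad
\Delta_0w=-|\nabla_0w|^2-|A|^2e^{2\lambda}.
\]
On the sides, $\partial_n\lambda=ke^\lambda$ and $\partial_nw=qe^\lambda$. Adding these equations gives
\begin{equation}\label{eq:mu}
-\Delta_0\mu\ge|\nabla_0w|^2\ \text{ in }E,\qquad
\partial_n\mu=\Hs e^\lambda\ge0\ \text{ on the sides}.
\end{equation}
The next lemma takes the place of the growth hypothesis in \cite{BM26}. Its proof adapts Yau's $L^2$ Liouville argument \cite{Yau76}.

\begin{lemma}\label{lem:lower}
The function $\mu$ is bounded below on $E$.
\end{lemma}
\begin{proof}
For $\delta>0$, let $\phi=e^{-\mu-\delta t}$. By \eqref{eq:mu}, $\partial_n\phi\le0$ on the sides, and
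\begin{align*}
\diver_0(u^2\nabla_0\phi)
&=u^2\phi\bigl(|\nabla_0\log\phi|^2+2\langle\nabla_0w,\nabla_0\log\phi\rangle-\Delta_0\mu\bigr)\\
&\ge u^2\phi\,|\nabla_0\log\phi+\nabla_0w|^2\ge0.
\end{align*}
Moreover, $\int_Eu^2\phi^2dA=\int_Ee^{-2\delta t}dt\,d\vartheta<\infty$.

Completeness of $\gamma$ provides compactly supported Lipschitz functions $\varphi_R$ on $\Sigma$ that equal one on a ball of radius $R$ about a fixed point and satisfy $|\nabla\varphi_R|\le1/R$. Let $\phi_+$ be the positive part of $\phi-\max_{\{t=0\}}\phi$. Testing the differential inequality with $\varphi_R^2\phi_+$ yields
\[
\int_Eu^2\varphi_R^2|\nabla\phi_+|^2dA\le4\int_Eu^2\phi_+^2|\nabla\varphi_R|^2dA
\le\frac4{R^2}\int_Eu^2\phi^2dA\longrightarrow0.
\]
So $\phi_+$ is constant, and hence zero. This means that $\mu+\delta t\ge\min_{\{t=0\}}\mu$. Let $\delta\downarrow0$.
\end{proof}

Fix a closed convex set $O\subset\R\times[0,\pi]$ with smooth boundary in $\R^2$, such that $\{t\le0\}\subset O\subset\{t\le1\}$. Let $O_\ell$ be its translate by $\ell$ in the $t$ direction. The arc $\Upsilon_\ell=\partial O_\ell\cap\{t\ge\ell\}$ joins the two sides and has total flat curvature $\pi$.

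\begin{proposition}\label{prop:cut}
The opening angle $\theta$ of $E$ exists and lies in $[0,\infty)$. For every $\ell>0$,
\[
\int_{\Upsilon_\ell}(k+\partial_\eta\log u)\dd s\ge\pi+\theta+\int_{\partial\Sigma\cap\{t\ge\ell\}}\Hs\dd s,
\]
where $k$ and $\eta$ are the geodesic curvature and outward conormal of $\partial O_\ell$ in $\gamma$.
\end{proposition}
\begin{proof}
Let $\bar\mu(t)=\int_0^\pi\mu(t,\vartheta)\dd\vartheta$. By \eqref{eq:mu},
\[
\bar\mu''(t)=\int_0^\pi\Delta_0\mu\dd\vartheta-\sum_{\vartheta\in\{0,\pi\}}\Hs e^\lambda\le0.
\]
Since $\bar\mu$ is concave and bounded below, $\bar\mu'$ decreases to a limit $\theta\ge0$. Integration gives, for $\ell\ge0$,
\begin{equation}\label{eq:flux}
\bar\mu'(\ell)=\theta-\int_{\{t\ge\ell\}}\Delta_0\mu\dd t\dd\vartheta+\int_{\partial\Sigma\cap\{t\ge\ell\}}\Hs\dd s.
\end{equation}
By \eqref{eq:mu}, $w$ therefore has finite Dirichlet integral. Cauchy--Schwarz gives $\int_0^\pi w(t,\vartheta)\dd\vartheta=O(\sqrt t)$. Since $\lambda=\mu-w$, the limit \eqref{eq:angle} exists and equals $\theta$.

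Let $k_0$ and $ds_0$ be the flat curvature and arclength of $\Upsilon_\ell$. Then $(k+\partial_\eta w)\,ds=(k_0+\partial_n\mu)\,ds_0$. By the divergence theorem,
\[
\int_{\Upsilon_\ell}(k+\partial_\eta w)\dd s
=\pi+\bar\mu'(\ell)+\int_{O_\ell\cap\{t\ge\ell\}}\Delta_0\mu\dd t\dd\vartheta.
\]
Insert \eqref{eq:flux} and use $\Delta_0\mu\le0$.
\end{proof}

\section{The index estimates and the removal of nullity}\label{sec:index}
Choose disjoint boundary ends with functions $u$ as in Lemma~\ref{lem:ground}, and extend $u$ to a smooth positive function on $\Shat$. Let $S_\ell\subset\Shat$ be obtained by replacing each boundary end $E$ with $E\cap O_\ell$. If $s=0$, then $S_\ell=\Sbar$. In all cases $S_\ell$ is a domain as in Section~\ref{sec:identities}, and we label its boundary circles so that $\partial_aS_\ell$ corresponds to $\Gamma_a$.

On $\partial S_\ell$, let $\kappa_\ell=\partial_\eta\log u$ inside the ends and $\kappa_\ell=q$ elsewhere. This function is smooth because $Bu=0$ on the sides. Since $k+q=\Hs$, Proposition~\ref{prop:cut} gives
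\begin{equation}\label{eq:Theta-compare}
\Theta_a(S_\ell,\kappa_\ell)\ge\Theta_a\qquad\text{for all $a$ and $\ell$}.
\end{equation}

Truncation may turn null directions into negative ones. A small perturbation on a single boundary arc prevents this. For each $a$, fix a smooth function $\beta_a\ge0$ with compact support in $\Gamma_a\cap\Sigma$ and $\int\beta_a\dd s=2\pi$.

\begin{proposition}\label{prop:truncate}
Fix $\delta>0$ and let $\kappa'_\ell=\kappa_\ell-\delta\beta_1+\ell^{-1}\sum_a\beta_a$. Then $\Ind Q_{S_\ell,\kappa'_\ell}\le I$ for all sufficiently large integers $\ell$.
\end{proposition}
\begin{proof}
\emph{The form on functions of finite energy.}
The functions $Ju$ and $Bu$ have compact support. On the space
$\mathcal W=\{v\in H^1_{\mathrm{loc}}(\Shat):\int u^2|\nabla v|^2dA<\infty\}$, define
\[
\widetilde Q(v)=\int_{\Shat}u^2|\nabla v|^2dA+\mathcal R(v),\qquad
\mathcal R(v)=-\int_{\Shat}(uJu)v^2dA+\int_{\partial\Sigma}(uBu)v^2ds.
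\]
Integration by parts gives $\widetilde Q(v)=Q(uv)$ for compactly supported $v$. By the choice of $\kappa_\ell$, it also gives
\begin{equation}\label{eq:ground-form}
Q_{S_\ell,\kappa_\ell}(uv)=\int_{S_\ell}u^2|\nabla v|^2dA+\mathcal R(v),\qquad v\in H^1(S_\ell).
\end{equation}
Every $v\in\mathcal W$ is a limit of compactly supported functions, both in $H^1_{\mathrm{loc}}$ and in the weighted energy. To see this, first truncate $v$ at large heights, and then multiply it on each end by the functions $\chi_\ell$ of Lemma~\ref{lem:ground}. Hence $\widetilde Q$ has index $I$ on $\mathcal W$.

Fix an $I$-dimensional space $\EE\subset C_c^\infty(\Shat)$ on which $\widetilde Q$ is negative definite. Then $\mathcal W=\EE\oplus\EE^\perp$, where the complement is taken with respect to $\widetilde Q$, and $\widetilde Q\ge0$ on $\EE^\perp$. Let $Z$ be a smooth compact connected domain containing the supports of $Ju$, $Bu$, the $\beta_a$, and the elements of $\EE$.

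\emph{Compactness.}
Suppose that the conclusion fails for infinitely many $\ell$. For these $\ell$, once $Z\subset S_\ell$, formula \eqref{eq:ground-form} provides $v_\ell\in H^1(S_\ell)$ that is $\widetilde Q$-orthogonal to $\EE$ and satisfies
\begin{equation}\label{eq:contradiction}
\int_{S_\ell}u^2|\nabla v_\ell|^2dA+\mathcal R(v_\ell)
+\int_{\partial\Sigma}\Bigl(\delta\beta_1-\frac1\ell\sum_a\beta_a\Bigr)u^2v_\ell^2\dd s<0.
\end{equation}
This function cannot vanish identically on $Z$, so we normalize $\|v_\ell\|_{L^2(Z)}=1$. The trace inequality
\[
\|v\|^2_{L^2(\partial Z)}\le\epsilon\|\nabla v\|^2_{L^2(Z)}+C_\epsilon\|v\|^2_{L^2(Z)},
\]
with $\epsilon$ small, shows that the first integral in \eqref{eq:contradiction} is bounded. By Poincar\'e's inequality, a subsequence converges weakly in $H^1_{\mathrm{loc}}$, and strongly in $L^2(Z)$ and $L^2(\partial Z)$. Its limit $v$ belongs to $\EE^\perp\subset\mathcal W$, has $\|v\|_{L^2(Z)}=1$, and satisfies
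\[
\widetilde Q(v)+\delta\int_{\partial\Sigma}\beta_1u^2v^2\dd s\le0.
\]
Both terms are nonnegative, so both vanish. Cauchy--Schwarz on $\EE^\perp$ now shows that $v$ is $\widetilde Q$-orthogonal to all of $\mathcal W$. Thus $f=uv$ is a smooth solution of $Jf=0$, $Bf=0$. It vanishes on a boundary arc where $\beta_1>0$, and so does $\partial_\eta f=qf$. Unique continuation from Cauchy data gives $f\equiv0$, contradicting the normalization.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The angles exist by Proposition~\ref{prop:cut}. If some $\Theta_a$ is not an integer, relabel the circles so that $\Theta_1$ is not an integer. In either case $\lceil\Theta_1\rceil=\lfloor\Theta_1\rfloor+1-\varepsilon$. Choose $\delta>0$ with $\lceil\Theta_1-\delta\rceil=\lceil\Theta_1\rceil$, and take $\ell$ as in Proposition~\ref{prop:truncate}. By \eqref{eq:Theta-compare},
\[
\Theta_1(S_\ell,\kappa'_\ell)>\Theta_1-\delta,\qquad
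\Theta_a(S_\ell,\kappa'_\ell)>\Theta_a\quad(a\ge2).
\]
Therefore
\[
\sum_a\lceil\Theta_a(S_\ell,\kappa'_\ell)\rceil\ge\lceil\Theta_1\rceil+\sum_{a\ge2}(\lfloor\Theta_a\rfloor+1)=m+b.
\]
All three inequalities follow from Proposition~\ref{prop:compact}, applied to $(S_\ell,\kappa'_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $\Gamma_a$ contains $s_a$ punctures, then $\Theta_a\ge s_a/2$. When $\varepsilon=0$, this gives $2m\ge\sum_a2\lfloor s_a/2\rfloor=s-\bodd$. When $\varepsilon=1$, it gives $2m=2\sum_a\Theta_a-2\ge s-2$. Substituting $2m\ge s-\max\{2,\bodd\}$ in \eqref{eq:B} proves \eqref{eq:A1} and \eqref{eq:A2}. The remaining assertions follow because $\max\{2,\bodd\}\le b+1$.
\end{proof}

\begin{corollary}\label{cor:ends}
Under \eqref{eq:hyp}, with no restriction on the topology,
\[
s+2D\le\max\Bigl\{2I+2,\ \frac52I+1\Bigr\},\qquad
\int_{\partial\Sigma}\Hs\dd s+\sum_{j=1}^s(\pi+\theta_j)\le\pi(3I+2-2g-2D).
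\]
\end{corollary}
\begin{proof}
For $\bodd\le2$ the first bound is \eqref{eq:A2}. Otherwise, adding \eqref{eq:A1} and \eqref{eq:A2} gives $5I\ge2(s+2D)-2$. The second bound follows from $\sum_a\Theta_a\le m+b$ and the first inequality in \eqref{eq:B}.
\end{proof}

\begin{remark}\label{rem:BM}
Suppose that $s\ge1$. Then $m\ge0$, so \eqref{eq:B} implies the bound $3I\ge2g+b-1$ of \cite[Theorem~A]{BM26}.

Theorem~C of \cite{BM26} selects boundary ends at which $\gamma\ge C^{-1}|z|^{-2n_j}|dz|^2$ in a half-disk coordinate, with integers $n_j\ge1$. Put $n_j=0$ at the other ends. Its conclusion is
\begin{equation}\label{eq:BM}
3I\ge2g+b-2+2D+\sum_jn_j,
\end{equation}
with a loss of one if every end is selected and none satisfies the growth bound with a larger exponent. Theorem~B of \cite{BM26} is the case where no end is selected.

A growth bound with real exponent $\alpha$ implies $1+\theta_j/\pi\ge\alpha$. Thus $2\Theta_a\ge\sum_{j\text{ on }\Gamma_a}n_j$. Arguing as in the proof of Theorem~A, we find $2m\ge\sum_jn_j-b$, and hence \eqref{eq:BM}, unless $b=1$ and $2\Theta_1=\sum_jn_j$. In that case we lose at most one. But then $n_j=1+\theta_j/\pi$ at every end, so the same loss occurs in \cite{BM26}. This argument shows that the orders $n_j=1+\lfloor\theta_j/\pi\rfloor$ can always be used, without any growth hypothesis.
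\end{remark}

\section{Examples and sharpness of the estimates}\label{sec:examples}
We use a theorem of Heins \cite[\S29]{Heins62}: any $n$ points of the unit disk form the critical set, in the disk, of a finite Blaschke product of degree $n+1$.

\begin{proof}[Proof of Theorem~C]
For $n=0$, take a flat strip orthogonal to the faces of a slab, or a half-plane orthogonal to the boundary of a half-space. Both are stable. Assume from now on that $n\ge1$.

\emph{Construction.}
The polynomial $1+z^{2n}$ has $n$ simple roots in the upper half-plane $\mathbb H$ and none on $\R$. By Heins' theorem and a Cayley transform, there is a rational function $R$ of degree $n+1$ that maps $\mathbb H$ properly onto itself and whose critical points in $\mathbb H$ are exactly these roots, all simple. On the circle $\R\cup\{\infty\}$, it is a covering of degree $n+1$ without critical points.

Let $\phi=dR/R$ in case (1) and $\phi=dR$ in case (2). On the closed disk $\Sbar=\overline{\mathbb H}\cup\{\infty\}$, the form $\phi$ vanishes exactly at the $n$ roots. It has $2n+2$ simple poles in case (1) and $n+1$ double poles in case (2), all on the boundary. Remove the poles to obtain $\Sigma$, and use \eqref{eq:weier} with $G=z^n$ and $\omega=-\phi/(1+z^{2n})$:
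\[
dF=-\Rea\left[\left(\frac{1-z^{2n}}{1+z^{2n}},\ i,\ \frac{2z^n}{1+z^{2n}}\right)\phi\right].
\]
The form in brackets is holomorphic and nowhere zero on the simply connected surface $\Sigma$. It therefore defines a minimal immersion. Near $\partial\Sbar$ the metric is comparable to $|\phi|^2$. So it is complete, and the opening angles are $0$ in case (1) and $\pi$ in case (2).

After a translation, the second coordinate of $F$ is $\arg R$ or $\Ima R$, respectively. Thus $F$ maps the interior into $\Omega=\{0<x_2<\pi\}$ or $\Omega=\{x_2>0\}$, and it maps $\partial\Sigma$ into $\partial\Omega$. The first and third forms in brackets are real along the real axis. Hence $F_1$ and $F_3$ have zero conormal derivative, and the intersection is orthogonal. In both cases $\Hs=q=0$ and $\Theta_1=n+1$. So $m=n$, and Theorem~B gives $I\ge n$.

\emph{The upper bound for the index.}
By logarithmic cutoffs, it suffices to consider test functions that vanish near $z=0$ and $z=\infty$. In the coordinates $z=e^{(t+i\varphi)/n}$,
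\[
Q(f)=\int_\R\int_0^{n\pi}\bigl(f_t^2+f_\varphi^2-2\sech^2t\,f^2\bigr)\dd\varphi\dd t.
\]
Expand $f$ in the functions $\cos(l\varphi/n)$, $l\ge0$. On the $l$th mode, $Q$ is the form of the operator
\[
-\partial_t^2-2\sech^2t+l^2/n^2.
\]
The P\"oschl--Teller operator $-\partial_t^2-2\sech^2t$ has exactly one negative eigenvalue. It is simple and equals $-1$, with eigenfunction $\sech t$. Only the modes $0\le l<n$ therefore contribute, each at most once. Hence $I\le n$.
\end{proof}

\begin{example}
For $n=1$ one can take $R(z)=z-1/z$. Case (1) is then the part of Scherk's singly periodic surface between two consecutive parallel symmetry planes, and case (2) is half of a catenoid cut along a plane through its axis. The Scherk piece has $I=1$ and $s=4$. By Theorem~B, a surface with $s\ge1$ and $I\le1$ satisfies $g+b-1+D+m\le1$. If it has at least three boundary ends and $b=1$, it is therefore a disk with no interior ends and at most four boundary ends.
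\end{example}

\begin{example}
Equality in $I\ge D+m$ also occurs with compact boundary. The equatorial disk in the unit ball has $\Theta_1=2$, $m=1$, and index one. The half-catenoid bounded by its waist circle has $D=2$, $m=-1$, and index one.
\end{example}

Theorem~C shows that no estimate of the form $I\ge\alpha s-C$ holds with $\alpha>1/2$, even for disks. Two questions remain open. We do not know whether $s\le2I+2$ persists when three or more boundary circles carry an odd number of ends. In that case we have only \eqref{eq:A2} and Corollary~\ref{cor:ends}. We also do not know the optimal coefficients of $g$, $b$, and $D$, and in particular whether the bound proved for totally geodesic surfaces in Theorem~B holds in general.

\end{document}
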